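\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\varf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{The Berezin inequality for subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\QC(\si)$ be a Toeplitz or pseudodifferential operator with a
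complex symbol $\si$, and let $m(\la)$ be the algebraic multiplicities
of its eigenvalues. Safarov proved that
$\sum m(\la)\varf(\la)\leq\re\Tr\QC(\varf(\si))+R$ for convex functions
$\varf$, where $R$ has the order of the remainder in the G\aa rding
inequality. We extend this estimate to smooth subharmonic functions
without loss in the order of $R$. Subharmonicity is necessary. For
positive quantizations we only need $\nabla\varf$ to be Lipschitz, and
$R$ is an absolute multiple of the Lipschitz constant times the squared
Hilbert--Schmidt norm of the Hankel operator with symbol $\si$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $U$ be an isometry from a separable Hilbert space $H$ into
$L_2(\Xi)$, $P:=UU^*$ and $\QC(\si):=U^*\si U$, where $\si$ is a
function on $\Xi$. We call such a map $\QC$ a {\sl positive
quantization}. Given an operator $B$, we write
$$
\Sigma(\varf,B)\ :=\ \sum_\la m(\la)\,\varf(\la)\,,
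$$
where $\la$ runs over the eigenvalues of $B$ and $m(\la)$ is the
algebraic multiplicity. Berezin \cite{B} proved that
\begin{equation}\label{1}
\Sigma(\varf,\QC(\si))\ \leq\ \re\Tr\QC(\varf(\si))+R
\end{equation}
with $R=0$ when $\si$ is real and $\varf$ is convex. Safarov
\cite[Theorem 7]{Sa} obtained (\ref{1}) for complex symbols and convex
functions on $\C$. His theorem also covers quantizations which are
positive only modulo a trace class operator $T$, as in the G\aa rding
inequality, and then $R$ is a multiple of $\Tr T$.

For real symbols one can do without convexity. Adding a multiple of
$t^2$ to $\varf(t)$, one gets the estimate of Laptev and Safarov
\cite{LS} (see also \cite{FL}), which is (\ref{1}) with
$R=\frac12\sup|\varf''|\,V(\si)$ and
$$
V(\si)\ :=\ \|(I-P)\,\si P\|_{\Sf_2}^2\,.
$$
This argument breaks down for complex symbols, because the two sides of
(\ref{1}) with $\varf=|z|^2$ may differ by as much as the main term. The
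nilpotent Jordan block, which is the Toeplitz matrix with symbol
$e^{i\theta}$, is an example. It also shows that (\ref{1}) can hold with
a lower order remainder only if $\varf$ is subharmonic. For subharmonic
functions the problem is one of bounding $\log|\det(B-z)|$ from above.
Bounds of this kind are used in the theory of randomly perturbed
operators \cite{HS,SV}. The usual way to get them is to pass to
$\det((B-z)^*(B-z)+\varepsilon)$, which gives the main term at the cost
of a larger remainder.

In this paper we show that convexity can be replaced with subharmonicity
at no such cost. There are two results. Theorem~\ref{T9} states that,
for every positive quantization and every subharmonic $\varf$,
(\ref{1}) holds with
\begin{equation}\label{2}
R\ =\ C\,\operatorname{Lip}(\nabla\varf)\,V(\si)\,,
\end{equation}
where $C$ is an absolute constant. The order of this remainder is sharp,
and the Lipschitz condition cannot be weakened to a H\"older condition.
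Theorem~\ref{T12} deals with smooth subharmonic functions and
quantizations satisfying the G\aa rding inequality. It implies that the
Szeg\H o type estimate of \cite[Example 8]{Sa} remains true for these
functions with the same remainder. In infinite dimensions both theorems
require, as in \cite{Sa}, that $\varf\geq0$ or that the generalized
eigenvectors be complete. One question about the regularity of $\varf$
is left open; see Remark~\ref{R10}.

Theorem~\ref{T12} is reduced to the self-adjoint case by means of
Jensen's formula. The proof of (\ref{2}) is different. It rests on a
one-sided form of the strong Szeg\H o theorem which holds for all
projections of finite rank and all nonvanishing symbols
(Lemma~\ref{L6}).

Below $\|\cdot\|_p$ is the norm in the Schatten class $\Sf_p$ and
$\dr z$ is the Lebesgue measure on $\C$. In Sections \ref{S2}--\ref{S4}
the letter $C$ stands for absolute constants.

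\section{Subharmonic functions}\label{S2}

For $1<p\leq2$ and a real $C^1$-function $\varf$ on an open convex set,
put
$$
[\varf]_p\ :=\ \sup_{z\ne z'}
\frac{|\nabla\varf(z)-\nabla\varf(z')|}{|z-z'|^{p-1}}\,.
$$

\begin{lemma}\label{L1}
A subharmonic function $\varf$ on an open convex set $\Omega\subset\C$
with $L:=[\varf]_2<\infty$ has a subharmonic extension $\tilde\varf$ to
$\C$ such that $[\tilde\varf]_2\leq CL$.
\end{lemma}

\begin{proof}
Let $\Omega'\subset\Omega$ be a closed convex polygon. Whitney's
extension theorem \cite[Chapter VI, Theorem 4]{St} provides a function
$\psi$ on $\C$ such that $\psi=\varf$ on $\Omega'$ and
$[\psi]_2\leq C_0L$. The constant $C_0$ is absolute: after passing to
$t^{-2}\varf(tz)$ and subtracting an affine function, we may assume that
$\Omega'$ has diameter one and $|\varf|,|\nabla\varf|\leq L$ on
$\Omega'$. The gradient of $\dist(z,\Omega')^2$ is $2$-Lipschitz, and
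its Laplacian is at least $2$ almost everywhere outside $\Omega'$. Hence
$\psi+C_0L\dist(z,\Omega')^2$ is subharmonic. It remains to exhaust
$\Omega$ by polygons and to apply the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lemma}\label{L2}
Let $\tau$ be a compactly supported real measure of total mass zero and
$\Phi(z):=\int\log|\zeta-z|\,\dr\tau(\zeta)$. Suppose that $\Phi\leq W$
almost everywhere, where $W\geq0$ and $W(z)=O(|z|^{-3})$ at infinity.
Then
$$
\int\varf\,\dr\tau\ \leq\ \frac1{2\pi}\int W\,\Delta\varf\,\dr z
$$
for every subharmonic $\varf\in C^\infty(\C)$ such that
$\nabla\varf(z)=O(|z|)$ at infinity.
\end{lemma}

\begin{proof}
For large $z$ we have $\Phi(z)=\re\sum_{j\geq1}c_jz^{-j}$. The upper
bound forces $c_1=c_2=0$, so that $\Phi(z)=O(|z|^{-3})$. Let
$\chi_r(z)=\chi(z/r)$, where $\chi\in C_0^\infty$, $0\leq\chi\leq1$,
$\chi=1$ for $|z|\leq1$ and $\chi=0$ for $|z|\geq2$. The functions
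$\Delta(\chi_r\varf)-\chi_r\Delta\varf$ with $r\geq1$ are uniformly
bounded and vanish outside $\{r\leq|z|\leq2r\}$. Therefore, as
$r\to\infty$,
$$
2\pi\int\varf\,\dr\tau=\int\Phi\,\Delta(\chi_r\varf)\,\dr z
\leq\int W\,\Delta\varf\,\dr z+O(r^{-1})\,.\qedhere
$$
\end{proof}

The next lemma is needed only in Section~\ref{S5}. Put
$x_\theta(z):=\re(e^{-i\theta}z)$.

\begin{lemma}\label{L3}
Let $\varf\in C_0^\infty(\C)$ be real and
$$
g_\theta(t)\ :=\ \frac1{2\pi}\int\log|2(t-x_\theta(z))|\,
\Delta\varf(z)\,\dr z\,.
$$
Then $\varf(z)=\frac1{2\pi}\int_0^{2\pi}g_\theta(x_\theta(z))\,\dr\theta$.
If $\Delta\varf\geq0$ on the numerical range of a matrix $B$ then
\begin{equation}\label{3}
\Sigma(\varf,B)\ \leq\ \frac1{2\pi}\int_0^{2\pi}
\Tr g_\theta\bigl(\re(e^{-i\theta}B)\bigr)\,\dr\theta\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider the polynomial $q_z(w):=\det\bigl(B-z+w(B-z)^*\bigr)$. The
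right side of (\ref{3}) minus the left side equals
$\frac1{2\pi}\int G\,\Delta\varf\,\dr z$, where
$$
G(z)\ =\ \frac1{2\pi}\int_0^{2\pi}\log|q_z(e^{2i\theta})|\,\dr\theta
-\log|q_z(0)|\,.
$$
By Jensen's formula, $G(z)\geq0$, with equality if $q_z$ has no zeros in
the disc $|w|<1$. If $w$ is such a zero and $u$ is a corresponding unit
null vector then $c:=((B-z)u,u)$ satisfies $c+w\bar c=0$, whence $c=0$.
Thus $G$ vanishes outside the numerical range, and (\ref{3}) follows.
For a $1\times1$ matrix we have $G=0$ almost everywhere, which gives the
first assertion.
\end{proof}

The right side of (\ref{3}) is the trace of the Weyl-ordered function
$\varf$ of the matrices $\re B$ and $\im B$. Another positivity property
of this trace was found by Hein\"avaara \cite{He}.

\section{Determinants}\label{S3}

In this section $P=(P_{kl})$ is an orthogonal projection in $\C^\nu$,
$P^\perp:=I-P$, and functions on $\{1,\dots,\nu\}$ are identified with
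diagonal matrices. Since $P_{kk}=\sum_l|P_{kl}|^2$, we have
\begin{equation}\label{4}
V_P(f):=\|P^\perp fP\|_2^2=\Tr P|f|^2-\|PfP\|_2^2
=\frac12\sum_{k,l}|P_{kl}|^2|f_k-f_l|^2\,.
\end{equation}
In the first two lemmas $f$ and $\beta$ are real functions,
$$
x_k:=(f_k,\beta_k)\in\R^2,\qquad d_{kl}:=|x_k-x_l|\,,\qquad X:=[f,P]\,.
$$

\begin{lemma}\label{L4}
We have
$$
\|X\|_3^3+\sum_{k,l}|(XP)_{kl}|^2\,d_{kl}\ \leq\
C\sum_{k,l}|P_{kl}|^2\,d_{kl}^3\,.
$$
\end{lemma}

\begin{proof}
Take $\chi$ as in the proof of Lemma~\ref{L2}. For $r>0$, let $P^{(r)}$
be the matrix with entries $\chi((x_k-x_l)/r)\,P_{kl}$ and let
$X^{(r)}:=[f,P^{(r)}]$. Multiplication of the entries of a matrix by
$e^{i\xi\cdot(x_k-x_l)}$ is a unitary conjugation. Writing the function
$y_1\chi(y)$, $y=(y_1,y_2)\in\R^2$, as a Fourier integral, we obtain
$\|X^{(r)}\|\leq C_1r$ with an absolute constant $C_1$. Furthermore,
$$
\|X-X^{(r)}\|_2^2\leq e(r)\,,\quad r^2\|P-P^{(r)}\|_2^2\leq e(r)\,,
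\quad\text{where }\ e(r):=\sum_{d_{kl}>r}|P_{kl}|^2d_{kl}^2\,.
$$
The singular values satisfy $s_j(X)\leq C_1r+s_j(X-X^{(r)})$, and so
$$
\sum_j\bigl(s_j(X)-C_1r\bigr)_+^2\ \leq\ e(r)\,.
$$
The entries of $X^{(r)}P^{(r)}$ vanish when $d_{kl}>4r$, and so
$$
\sum_{d_{kl}>4r}|(XP)_{kl}|^2\leq
\|(X-X^{(r)})P+X^{(r)}(P-P^{(r)})\|_2^2\leq(1+C_1)^2e(r)\,.
$$
Integrating the last two inequalities over $r>0$ proves the lemma.
\end{proof}

The splitting used above goes back to Cwikel \cite{C}. For the Riesz
projection, the bound for $\|X\|_3$ corresponds to a part of Peller's
description of Hankel operators of class $\Sf_3$ \cite{P}.

Let $P_\beta$ be the orthogonal projection onto $e^{\beta/2}P\C^\nu$. To
estimate it, we borrow an idea of Kerzman and Stein \cite{KS} and
compare $P_\beta$ with an explicit skew projection onto the same
subspace.

\begin{lemma}\label{L5}
We have $\,|V_{P_\beta}(f)-V_P(f)|\leq CE$, where
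$$
E\ :=\ \sum_{k,l}|P_{kl}|^2\,d_{kl}^3\,e^{|\beta_k-\beta_l|}\,.
$$
\end{lemma}

\begin{proof}
The idempotent $\tilde P:=e^{\beta/2}Pe^{-\beta/2}$ has the same range
as $P_\beta$, so that
\begin{equation}\label{5}
\tilde PP_\beta=P_\beta\,,\qquad P_\beta^\perp\tilde P=0\,.
\end{equation}
Put $\tilde X:=[f,\tilde P]$, $Y:=\tilde X-X$ and
$Z:=\tilde P-P-\frac12[\beta,P]$. With $t=\beta_k-\beta_l$, we have
$Y_{kl}=(e^{t/2}-1)(f_k-f_l)P_{kl}$ and $Z_{kl}=(e^{t/2}-1-t/2)P_{kl}$.
Since
$$
|e^{t/2}-1|\leq\min\{1,|t|\}\,e^{|t|/2}\,,\qquad
|e^{t/2}-1-t/2|\leq\min\{1,t^2\}\,e^{|t|/2}\,,
$$
it follows that
\begin{equation}\label{6}
\|Y\|_2^2\leq E\,,\qquad\sum_{d_{kl}>0}|Y_{kl}|^2d_{kl}^{-1}\leq E\,,
\qquad\|Z\|_2^2\leq E\,.
\end{equation}

First we estimate $D:=P_\beta-P=(P^\perp P_\beta)^*-P_\beta^\perp P$. If
$M=M_1+M_2$ is a contraction then
$s_{2j}(M)\leq s_{2j-1}(M)\leq s_j(M_1)+\min\{1,s_j(M_2)\}$, which gives
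$\|M\|_3^3\leq8(\|M_1\|_3^3+\|M_2\|_2^2)$. By (\ref{5}),
$$
P^\perp P_\beta=P^\perp\bigl(\tfrac12[\beta,P]+Z\bigr)P_\beta\,,\qquad
P_\beta^\perp P=-P_\beta^\perp\bigl(\tfrac12[\beta,P]+Z\bigr)\,.
$$
Both matrices are contractions. Using (\ref{6}) and Lemma~\ref{L4} with
$f$ and $\beta$ interchanged, we conclude that $\|D\|_3^3\leq CE$.

Next, (\ref{5}) implies that
$P_\beta^\perp fP_\beta=P_\beta^\perp\tilde XP_\beta$. Hence
$$
V_{P_\beta}(f)-\|P^\perp\tilde XP\|_2^2\ =\
\Tr(D\,\tilde X^*P^\perp\tilde X)-\Tr(D\,\tilde XP_\beta\tilde X^*)\,.
$$
Here $0\leq\tilde X^*P^\perp\tilde X\leq2X^*X+2Y^*Y$,
$\,0\leq\tilde XP_\beta\tilde X^*\leq2XX^*+2YY^*$ and $\|D\|\leq1$. By
H\"older's inequality, the modulus of the right side is at most
$4\|D\|_3\|X\|_3^2+4\|Y\|_2^2\leq CE$.

Finally, $P^\perp XP=XP=P^\perp fP$, and therefore
$$
\|P^\perp\tilde XP\|_2^2-V_P(f)\ =\
2\re\sum_{k,l}\overline{Y_{kl}}\,(XP)_{kl}+\|P^\perp YP\|_2^2\,.
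$$
By the Cauchy--Schwarz inequality, (\ref{6}) and Lemma~\ref{L4}, the
modulus of this expression is also at most $CE$.
\end{proof}

\begin{lemma}\label{L6}
Let $a$ be a nowhere vanishing complex function and $b_{kl}$ be the
principal value of $\log(a_k/a_l)$. Then
\begin{multline}\label{7}
\log\bigl|\det(Pa|_{P\C^\nu})\bigr|\ \leq\ \Tr P\log|a|\\
+\ \sum_{k,l}|P_{kl}|^2
\Bigl(\frac14\re b_{kl}^2+C\,|b_{kl}|^3e^{|\re b_{kl}|}\Bigr)\,.
\end{multline}
\end{lemma}

\begin{proof}
Write $a=e^\beta u$, where $\beta$ is real and $|u|=1$. Let $J$ be the
embedding of $P\C^\nu$ into $\C^\nu$, $G_s:=J^*e^{s\beta}J$ and
$J_s:=e^{s\beta/2}JG_s^{-1/2}$. Then $J_s$ is an isometry and
$J_sJ_s^*=P_{s\beta}$. The function $\ell(s):=\log\det G_s$ satisfies
$\ell(0)=0$, $\ell'(0)=\Tr P\beta$ and
$$
\ell''(s)\ =\ \Tr G_s^{-1}G_s''-\Tr(G_s^{-1}G_s')^2\ =\
V_{P_{s\beta}}(\beta)\,.
$$
We have $J^*aJ=G_1^{1/2}MG_1^{1/2}$ with $M:=J_1^*uJ_1$, and
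$$
\log|\det M|\ \leq\ \tfrac12\Tr(M^*M-I)\ =\ -\tfrac12V_{P_\beta}(u)\,.
$$
Thus the left side of (\ref{7}) does not exceed
$$
\Tr P\beta+\int_0^1(1-s)\,V_{P_{s\beta}}(\beta)\,\dr s
-\frac12V_{P_\beta}(\re u)-\frac12V_{P_\beta}(\im u)\,.
$$
Apply Lemma~\ref{L5} to the pairs $(\beta,s\beta)$, $(\re u,\beta)$ and
$(\im u,\beta)$. For each of them $d_{kl}\leq\sqrt2\,|b_{kl}|$. Hence we
can replace $P_{s\beta}$ and $P_\beta$ with $P$ at the expense of the
cubic term in (\ref{7}). It remains to use (\ref{4}) and the inequality
$|u_k-u_l|^2\geq(\im b_{kl})^2-|b_{kl}|^3$.
\end{proof}

The quadratic term in (\ref{7}) is the one that appears in the strong
Szeg\H o theorem. For positive $a$, the projections $P_\beta$ and
expansions with a remainder involving $|a-1|^3$ are known in the theory
of determinantal processes (see \cite{BQ}). For our purposes it is
essential that $a$ may wind around the origin and that the remainder
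depends only on the ratios $a_k/a_l$.

\section{Berezin inequality}\label{S4}

Let $\QC$ be a positive quantization and $\si$ be a measurable function.
The operator $\QC(\si)$ is defined on the vectors $u$ for which
$\si Uu\in L_2$. If $\si$ is unbounded then $V(\si)$ is understood as
the supremum of $\sum_j\|(I-P)\si Uu_j\|^2$ over finite orthonormal
systems in this domain. When $\dim H<\infty$, we denote the integral
kernel of $P$ by $P(\theta,\theta')$ and put
$$
V_p(\si)\ :=\ \frac12\iint|P(\theta,\theta')|^2\,
|\si(\theta)-\si(\theta')|^p\,\dr\theta\,\dr\theta'\,.
$$
If $\si UH\subset L_2$ then, as in (\ref{4}),
$V_2(\si)=V(\si)=\Tr\QC(|\si|^2)-\|\QC(\si)\|_2^2$. Here and in the next
lemma $\Tr\QC(f)$ means $\int f(\theta)P(\theta,\theta)\,\dr\theta$.

\begin{lemma}\label{L7}
Let $\dim H<\infty$, $\si UH\subset L_2$ and $1<p\leq2$. If $\varf$ is
subharmonic on $\C$ and $[\varf]_p<\infty$ then
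$$
\Sigma(\varf,\QC(\si))\ \leq\ \Tr\QC(\varf(\si))+C_p\,[\varf]_p\,V_p(\si)\,,
$$
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
By dominated convergence, it is enough to consider functions $\si$ which
take finitely many values. Then $UH$ lies in a finite dimensional
subspace of $L_2$ which reduces multiplication by $\si$. Choosing an
orthonormal basis of eigenvectors in it, we arrive at the setting of
Section~\ref{S3}, with
$V_p(\si)=\frac12\sum|P_{kl}|^2|\si_k-\si_l|^p$. Mollification preserves
subharmonicity and does not increase $[\varf]_p$, so we may also assume
that $\varf\in C^\infty$.

The double sums below run over the pairs $k,l$ with $\si_k\ne\si_l$.
Define measures $\tau_{kl}$ and $\tau$ of total mass zero by
\begin{align*}
\int f\,\dr\tau_{kl}&:=\int_0^1f(t\si_k+(1-t)\si_l)\,\dr t
-\frac{f(\si_k)+f(\si_l)}2\,,\\
\int f\,\dr\tau&:=\Sigma(f,\QC(\si))-\Tr\QC(f(\si))
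-3\sum_{k,l}|P_{kl}|^2\int f\,\dr\tau_{kl}\,.
\end{align*}
Since $\tau_{kl}$ annihilates affine functions,
$|\int\varf\,\dr\tau_{kl}|\leq[\varf]_p|\si_k-\si_l|^p$. Thus we only
need an upper bound for $\int\varf\,\dr\tau$.

Let $w_{kl}:=(z-\si_l)/(\si_k-\si_l)$. The logarithmic potential of
$\tau_{kl}$ at the point $z$ equals $h(w_{kl})$, and the numbers
$b_{kl}$ corresponding to $a=\si-z$ equal $b(w_{kl})$, where
$$
h(w):=\int_0^1\log|t-w|\,\dr t-\frac12\log|w(1-w)|\,,\qquad
b(w):=\log(1-w^{-1})\,.
$$
By Lemma~\ref{L6}, the potential $\Phi$ of $\tau$ satisfies
$$
\Phi(z)\leq\sum_{k,l}|P_{kl}|^2\,W(w_{kl})\,,\qquad
W:=\bigl|\tfrac14\re b^2-3h\bigr|+C|b|^3e^{|\re b|}\,,
$$
for all $z$ outside the range of $\si$. As $w\to\infty$, we have
$$
h(w)=\tfrac1{12}\re w^{-2}+O(|w|^{-3})\,,\qquad
b(w)^2=w^{-2}+O(|w|^{-3})\,,
$$
and hence $W(w)=O(|w|^{-3})$. At a small distance $\rho$ from $0$ or $1$
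the function $W$ is $O(\rho^{-1}|\log\rho|^3)$, and elsewhere it is
locally bounded. Consequently,
$$
W(w)\leq C_p\bigl(g(|w|)+g(|w-1|)\bigr)\,,\qquad
g(\rho):=\min\{\rho^{-(1+p)/2},\rho^{-3}\}\,.
$$

The divergence theorem, applied to $\nabla\varf-\nabla\varf(\zeta)$,
shows that the integral of $\Delta\varf$ over the disc $|z-\zeta|<r$ is
at most $2\pi[\varf]_pr^p$. Therefore, for all $\zeta\in\C$ and
$\delta>0$,
$$
\int g(|z-\zeta|/\delta)\,\Delta\varf(z)\,\dr z\ \leq\
2\pi[\varf]_p\,\delta^p\int_0^\infty\rho^p\,|g'(\rho)|\,\dr\rho\,.
$$
The last integral converges because $(1+p)/2<p<3$. We take
$\delta=|\si_k-\si_l|$ and $\zeta=\si_k$ or $\si_l$. Lemma~\ref{L2} now
yields $\int\varf\,\dr\tau\leq C_p[\varf]_pV_p(\si)$.
\end{proof}

The passage to infinite dimensions follows the proof of
\cite[Theorem 7]{Sa}. Given a linear operator $B$, we denote by $H_0$
its finite dimensional invariant subspaces and by $\Pi_0$ the orthogonal
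projections onto them.

\begin{lemma}\label{L8}
Let $S=S^*\in\Sf_1$ and $R\in\R$. Suppose that
$\Sigma(\varf,B|_{H_0})\leq\Tr\Pi_0S+R$ for all $H_0$. Then
$\Sigma(\varf_+,B)<\infty$, so that $\Sigma(\varf,B)\in[-\infty,\infty)$
is well defined. If, in addition, $S\geq0$ or the generalized
eigenvectors of $B$ are complete then $\Sigma(\varf,B)\leq\Tr S+R$.
\end{lemma}

\begin{proof}
Taking the subspaces $H_0$ on which all eigenvalues satisfy
$\varf(\la)>0$, we get $\Sigma(\varf_+,B)\leq\|S\|_1+R$. The family of
all $H_0$ is directed by inclusion. Along it
$\Sigma(\varf_\pm,B|_{H_0})$ increases to $\Sigma(\varf_\pm,B)$, and
$\Pi_0$ converges strongly to the projection $\Pi$ onto the closed span
of the generalized eigenvectors. Hence $\Sigma(\varf,B)\leq\Tr\Pi S+R$.
Under either assumption, $\Tr\Pi S\leq\Tr S$.
\end{proof}

As in \cite{Sa}, we impose the following condition on $\varf$ and $B$.
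It always holds when $\dim H<\infty$.
\begin{enumerate}
\item[(\bf c)]
$\varf\geq0$, or the generalized eigenvectors of $B$ span a dense
subspace of $H$.
\end{enumerate}

\begin{theorem}\label{T9}
Let $\QC$ be a positive quantization, and let $\si$ take values in an
open convex set $\Omega\subset\C$ and satisfy $V(\si)<\infty$. Let
$\varf=\varf_0+\varf_1$, where $\varf_0$ is convex on $\Omega$,
$\varf_1$ is subharmonic on $\Omega$ and $[\varf_1]_2<\infty$. Assume
that $\QC(\varf(\si))\in\Sf_1$ and that {\rm({\bf c})} holds for
$B=\QC(\si)$. Then $\Sigma(\varf_+,\QC(\si))<\infty$ and
\begin{equation}\label{8}
\Sigma(\varf,\QC(\si))\ \leq\ \Tr\QC(\varf(\si))+C\,[\varf_1]_2\,V(\si)\,,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $\QC_0$ be the quantization defined by $U|_{H_0}$, and let $P_0$ and
$V_0(\si)$ be the corresponding objects. Then
$\QC_0(\si)=\QC(\si)|_{H_0}$. For $u\in H_0$ the vector
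$P\si Uu=U\QC(\si)u$ belongs to $UH_0$, and so it equals $P_0\si Uu$.
Hence $V_0(\si)\leq V(\si)$.

In an orthonormal basis $\{u_j\}$ of $H_0$ in which $\QC_0(\si)$ is
triangular, the eigenvalues are $\int\si|Uu_j|^2\,\dr\theta$. They lie
in $\Omega$, and Jensen's inequality gives
$\Sigma(\varf_0,\QC_0(\si))\leq\Tr\QC_0(\varf_0(\si))$; this is the
argument of \cite{Sa}. To $\varf_1$ we apply Lemma~\ref{L1} and
Lemma~\ref{L7} with $p=2$. Adding the two estimates, we obtain
$$
\Sigma(\varf,\QC(\si)|_{H_0})\ \leq\
\Tr\Pi_0\QC(\varf(\si))+C\,[\varf_1]_2\,V(\si)\,.
$$
Now we use Lemma~\ref{L8} with $S=\QC(\varf(\si))$.
\end{proof}

If $\si$ is real and $\dim H<\infty$ then (\ref{8}) with
$\varf=\varf_1=\pm f(\re z)+\frac12\sup|f''|\,(\im z)^2$ gives the
two-sided estimate of \cite{LS}, up to the value of the constant.

\begin{remark}\label{R10}
For real $\si$ and $\varf=-\re z^2$ we have
$\Sigma(\varf,\QC(\si))-\Tr\QC(\varf(\si))=V(\si)$ whenever
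$\dim H<\infty$. So the remainder in (\ref{8}) has the right order.

Suppose now that a continuous function $\varf$ on $\C$ satisfies
(\ref{1}) with $R=c\,V(\si)$ for some $c$, all finite dimensional
positive quantizations and all bounded $\si$. The $N\times N$ Toeplitz
matrix with symbol $\si=z+re^{i\theta}$ has the only eigenvalue $z$, and
$V(\si)=r^2$. Hence
$$
\varf(z)\ \leq\ \frac1{2\pi}\int_0^{2\pi}\varf(z+re^{i\theta})\,\dr\theta
+\frac{cr^2}N
$$
for all $N$, that is, $\varf$ is subharmonic. The case $\dim H=1$ shows
that $\varf+c|z|^2$ is convex. If $\sqrt{8/3}<p<2$ then the function
$|z|^p-2|z|^{p-2}\re z^2$ is subharmonic and its gradient is H\"older
continuous with exponent $p-1$. On the real axis it equals $-|z|^p$, so
it violates the second condition. Thus no H\"older condition on
$\nabla\varf_1$ is sufficient for a remainder of order $V(\si)$.

We do not know whether the two necessary conditions together are
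sufficient, that is, whether a lower bound for the Hessian of $\varf_1$
can replace the two-sided bound in (\ref{8}). Nor have we determined the
best constant $C$.
\end{remark}

Individual eigenvalues of $\QC(\si)$ may be very unstable, but the
estimate (\ref{8}) survives trace class perturbations.

\begin{corollary}\label{C11}
Let $\QC$ be a positive quantization, $V(\si)<\infty$ and
$B=\QC(\si)+K$, where $K\in\Sf_1$. Let $r>0$ be such that $|\si|\leq r$
and $\|B\|\leq r/2$. If $\varf$ is subharmonic on $\C$,
$[\varf]_2<\infty$, $\QC(\varf(\si))\in\Sf_1$ and {\rm({\bf c})} holds
then
$$
\Sigma(\varf,B)\leq\Tr\QC(\varf(\si))+C[\varf]_2V(\si)
+C\bigl(|\nabla\varf(0)|+r[\varf]_2\bigr)\|K\|_1\,.
$$
\end{corollary}

\begin{proof}
If $H_0$ is invariant for $B$ then
$(I-\Pi_0)\QC(\si)\Pi_0=-(I-\Pi_0)K\Pi_0$, whence
$V_0(\si)\leq V(\si)+\|K\|_2^2\leq V(\si)+2r\|K\|_1$. By Lemma~\ref{L8},
we may therefore assume that $\dim H<\infty$, and then also that
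$\varf(0)=0$. We shall represent an operator similar to $B$ with the
help of another positive quantization. Put
$$
D:=\sum_{j\geq0}r^{-2j-1}(B^*)^j\bigl(|K|+|K^*|\bigr)B^j\,,\qquad
Z:=K+DB\,.
$$
Then $\Tr D\leq3r^{-1}\|K\|_1$, $\,|K|+|K^*|\leq rD$ and
$B^*DB\leq r^2D$. It follows that $|(Zu,u)|\leq2r(Du,u)$. Hence the
operators
$$
F_j:=\tfrac14D+\tfrac1{8r}\re(i^{-j}Z)\,,\qquad j=1,\dots,4\,,
$$
are nonnegative. They satisfy $\sum F_j=D$ and $\sum4ri^jF_j=Z$. Let
$M:=(I+D)^{-1/2}$. The map
$u\mapsto(UMu,F_1^{1/2}Mu,\dots,F_4^{1/2}Mu)$ is an isometry from $H$
into $L_2(\Xi)\oplus H^4$, which is again an $L_2$-space. Denote the
corresponding quantization by $\QC'$, and let $\si'$ be equal to $\si$
on $\Xi$ and to $4ri^j$ on the $j$th copy of $H$. Then
$\QC'(\si')=M(\QC(\si)+Z)M=M^{-1}BM$ and
\begin{equation}\label{9}
|\Tr\QC'(f(\si'))-\Tr\QC(f(\si))|\ \leq\ 2\max_{|z|\leq4r}|f(z)|\,\Tr D
\end{equation}
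for every continuous $f$. Also,
$$
\|M^{-1}BM\|_2^2\geq\|BM\|_2^2\geq\|B\|_2^2-r^2\Tr D
\geq\|\QC(\si)\|_2^2-5r\|K\|_1\,.
$$
Together with (\ref{9}) for $f=|z|^2$, this gives
$V(\si')\leq V(\si)+Cr\|K\|_1$. It remains to apply Lemma~\ref{L7} to
$\QC'(\si')$ and to use (\ref{9}) for $f=\varf$.
\end{proof}

\section{G\aa rding inequality}\label{S5}

We now drop positivity. Let $\QC$ be a linear map from a space of
functions on $\Xi$ into the bounded operators in $H$ such that
$\QC(1)=I$. Let $\si$ be a bounded function such that $\QC(f(\si))$ is
defined for all $f\in C^\infty(\C)$. Fix a disc $D_r:=\{|z|\leq r\}$
which contains the range of $\si$ and the numerical range of $\QC(\si)$.
We assume that the G\aa rding inequality holds in the following form.
\begin{enumerate}
\item[(\bf G)]
There are an integer $k\geq2$ and a nonnegative operator $T\in\Sf_1$
such that $\re\QC(f(\si))\geq-\|f\|_{C^k(D_r)}\,T$ whenever
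$f\in C^\infty(\C)$ and $\re f\geq0$ on $D_r$.
\end{enumerate}
The role of $V(\si)$ is played by the trace norm of the operator
$$
S_\si\ :=\ \re\QC(|\si|^2)-\QC(\si)^*\QC(\si)\,.
$$

\begin{theorem}\label{T12}
Assume {\rm({\bf G})} and let $S_\si\in\Sf_1$. Let
$\varf\in C^\infty(\C)$ be a real function such that $\Delta\varf\geq0$
on the numerical range of $\QC(\si)$. If $\QC(\varf(\si))\in\Sf_1$ and
{\rm({\bf c})} holds for $B=\QC(\si)$ then
$\Sigma(\varf_+,\QC(\si))<\infty$ and
$$
\Sigma(\varf,\QC(\si))\leq\re\Tr\QC(\varf(\si))
+C\,\|\varf\|_{C^{k+2}(D_{2r})}\bigl(\Tr T+\|S_\si\|_1\bigr)\,,
$$
where $C$ depends only on $k$ and $r$.
\end{theorem}

\begin{proof}
If $H_0$ is invariant for $\QC(\si)$ then the quantization
$\Pi_0\QC(\cdot)|_{H_0}$ satisfies the same assumptions, with $T$ and
$S_\si$ replaced by their compressions to $H_0$. By ({\bf G}), the
operator $S=\re\QC(\varf(\si))+\|\varf\|_{C^k(D_r)}T$ is nonnegative
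when $\varf\geq0$. Thus Lemma~\ref{L8} reduces the theorem to the case
$\dim H<\infty$. Multiplying $\varf$ by a cut-off function equal to one
near $D_r$, we may assume that it is supported in $D_{2r}$.

Put $X_\theta:=\re(e^{-i\theta}\QC(\si))$ and, for real
$g\in C^\infty(\R)$,
$$
E_\theta(g)\ :=\ \re\Tr\QC\bigl(g(x_\theta(\si))\bigr)-\Tr g(X_\theta)\,.
$$
The norms of $g$ below are taken over $[-r,r]$. Let $u$ be a unit
eigenvector of $X_\theta$ with eigenvalue $t$; note that $|t|\leq r$. If
$g$ is convex on $[-r,r]$ then
$$
f(z):=g(x_\theta(z))-g(t)-g'(t)(e^{-i\theta}z-t)
$$
has nonnegative real part on $D_r$, and
$$
\re(\QC(f(\si))u,u)\ =\ \re\bigl(\QC(g(x_\theta(\si)))u,u\bigr)-g(t)\,.
$$
Applying ({\bf G}) and summing over an eigenbasis, we get the inequality
of \cite{Sa} in the form
\begin{equation}\label{10}
E_\theta(g)\ \geq\ -C\,\|g\|_{C^k}\Tr T\,.
\end{equation}
For $q(t):=t^2$ we have $E_\theta(q)+E_{\theta+\pi/2}(q)=\Tr S_\si$, so
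(\ref{10}) implies that $E_\theta(q)\leq\|S_\si\|_1+C\Tr T$. For an
arbitrary $g$, the function $g+\|g\|_{C^2}\,q$ is convex on $[-r,r]$.
Therefore
\begin{equation}\label{11}
E_\theta(g)\ \geq\ -C\,\|g\|_{C^k}\bigl(\Tr T+\|S_\si\|_1\bigr)\,.
\end{equation}

Let $g_\theta$ be the functions from Lemma~\ref{L3}. Each of them is a
convolution of $\log|2t|$ with the integrals of $\Delta\varf/2\pi$ over
the lines $x_\theta=\mathrm{const}$. Hence $g_\theta(t)$ is smooth in
$(\theta,t)$ and $\|g_\theta\|_{C^k}\leq C\|\varf\|_{C^{k+2}}$.
Condition ({\bf G}), applied to the functions $\max_{D_r}|f|+i^jf$,
shows that the map $f\mapsto\QC(f(\si))$ is continuous in the norm of
$C^k(D_r)$. So it commutes with integration over $\theta$, and
Lemma~\ref{L3} gives
$$
\re\Tr\QC(\varf(\si))-\Sigma(\varf,\QC(\si))\ \geq\
\frac1{2\pi}\int_0^{2\pi}E_\theta(g_\theta)\,\dr\theta\,.
$$
The theorem now follows from (\ref{11}).
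\end{proof}

The term $\|S_\si\|_1$, which is absent in the convex case, cannot be
omitted. Indeed, positive quantizations satisfy ({\bf G}) with $T=0$,
and by Remark~\ref{R10} the inequality (\ref{1}) with $R=0$ holds for
all of them only if $\varf$ is convex. In the first example below this
term has the same order as $\Tr T$.

\section{Pseudodifferential operators}\label{S6}

\begin{example}\label{E13}
Let $M$ be a closed manifold of dimension $n\geq2$ and $\Psi^m$ be the
class of classical pseudodifferential operators of order $m$ acting on
half-densities. Let $A\in\Psi^1$ be elliptic and positive definite, and
let $\Pi_\mu$ be its spectral projection for $[0,\mu)$. We denote the
principal symbol of an operator $B$ by $\si_B$. We shall use the local
Weyl law
\begin{equation}\label{12}
\Tr B\Pi_\mu=(2\pi)^{-n}\int_{\si_A<\mu}\si_B\,\dr x\,\dr\xi
+O(\mu^{n-1})\,,\qquad B\in\Psi^0
\end{equation}
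(see \cite[Section 29.1]{H} and \cite[formula (7)]{Sa}). In particular,
$\Tr A^{-1}\Pi_\mu=O(\mu^{n-1})$, and so
$\|B'\Pi_\mu\|_1=O(\mu^{n-1})$ for all $B'\in\Psi^{-1}$.

Choose a continuous linear map $\Op:C^\infty(S^*M)\to\Psi^0$ such that
$\Op(a)$ has principal symbol $a$ and $\Op(1)=I$. By the sharp
G\aa rding inequality \cite[Theorem 18.1.14]{H}, there are $k$ and $C$
such that $\re\Op(a)\geq-C\|a\|_{C^k}A^{-1}$ whenever $\re a\geq0$.
Given $B\in\Psi^0$, let $B':=B-\Op(\si_B)\in\Psi^{-1}$. Take $\Xi=D_r$
with a large $r$, $\si(z)=z$ and
$$
\QC(f)\ :=\ \Pi_\mu\bigl(\Op(f(\si_B))+\partial_zf(0)\,B'\bigr)
\big|_{\Pi_\mu L_2}\,.
$$
Then $\QC(\si)=\Pi_\mu B|_{\Pi_\mu L_2}$, and ({\bf G}) holds with
$T=C'A^{-1}\Pi_\mu$, where $C'$ does not depend on $\mu$. Since
$\re\Op(|\si_B|^2)-B^*B\in\Psi^{-1}$, we have
$$
\|S_\si\|_1\ \leq\ \|(I-\Pi_\mu)B\Pi_\mu\|_2^2+O(\mu^{n-1})\,.
$$
The first term is estimated as in \cite{LS}. By (\ref{12}), the
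projections $\Pi^{(j)}:=\Pi_{\mu-j}-\Pi_{\mu-j-1}$, $j\geq0$, have rank
$O(\mu^{n-1})$ uniformly in $j$. For $j\geq1$,
$$
\|(I-\Pi_\mu)B\Pi^{(j)}\|_2\ \leq\ j^{-1}\|[A,B]\Pi^{(j)}\|_2\,.
$$
The operators $B$ and $[A,B]$ are bounded, and so
$\|S_\si\|_1=O(\mu^{n-1})$. Theorem~\ref{T12} and (\ref{12}) now imply
that
$$
\Sigma\bigl(\varf,\Pi_\mu B|_{\Pi_\mu L_2}\bigr)\ \leq\
(2\pi)^{-n}\int_{\si_A<\mu}\varf(\si_B)\,\dr x\,\dr\xi+O(\mu^{n-1})
$$
for every $B\in\Psi^0$ and every subharmonic $\varf\in C^\infty(\C)$.
For convex $\varf$ this is \cite[Example 8]{Sa}.
\end{example}

\begin{example}\label{E14}
Let $\si\in C_0^\infty(\R^{2n})$ be complex-valued, $0<h\leq1$, and let
$B_h$ be the semiclassical Weyl quantization of $\si$ in $L_2(\R^n)$.
Let $\QC$ be the anti-Wick quantization, that is, the positive
quantization defined by Gaussian coherent states. For it
$$
\Tr\QC(f)=(2\pi h)^{-n}\int f\,\dr x\,\dr\xi\,,\qquad
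|P(\theta,\theta')|^2=(2\pi h)^{-2n}e^{-|\theta-\theta'|^2/2h}\,,
$$
and the integral form of (\ref{4}) gives
$V(\si)\leq\frac h2(2\pi h)^{-n}\|\nabla\si\|_{L_2}^2$. The Weyl symbol
of $\QC(\si)$ is $e^{h\Delta/4}\si$. The trace norm of an operator with
Weyl symbol $a$ is at most
$C_nh^{-n}\sum_{|\alpha|\leq2n+1}\|\partial^\alpha a\|_{L_1}$
\cite[Chapter 9]{DS}. Hence $\|B_h-\QC(\si)\|_1=O(h^{1-n})$. Since the
operators $B_h$ are uniformly bounded, Corollary~\ref{C11} yields
$$
\Sigma(\varf,B_h)\ \leq\ (2\pi h)^{-n}\int\varf(\si)\,\dr x\,\dr\xi
+C_\si\,[\varf]_2\,h^{1-n}
$$
for every subharmonic $\varf\geq0$ such that $\varf(0)=0$ and
$[\varf]_2<\infty$. A remainder of this order was obtained in
\cite[Example 11]{Sa} for real symbols of finite smoothness and strictly
convex $\varf\in C^{n/2+2+\varepsilon}$.
\end{example}

\begin{example}\label{E15}
Let $\si=\sum_j\hat\si_je^{ij\theta}$ belong to $L_2$ on the unit circle
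and let $T_N(\si)$ be the $N\times N$ Toeplitz matrix with this symbol.
Then $V(\si)=\sum_j\min\{|j|,N\}|\hat\si_j|^2$. By Theorem~\ref{T9},
$$
\Sigma(\varf,T_N(\si))\ \leq\
\frac N{2\pi}\int_0^{2\pi}\varf(\si)\,\dr\theta
+C\,[\varf]_2\sum_j|j|\,|\hat\si_j|^2
$$
for every subharmonic function $\varf$ with Lipschitz gradient. Thus the
remainder is bounded uniformly in $N$ for all $\si\in H^{1/2}$, whatever
the limiting distribution of the eigenvalues may be.
\end{example}

\end{document}
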